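\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bO}{\mathbf O}

\begin{document}

\begin{frontmatter}

\title{Counting characters with vertices of Brauer characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number $k(B)$ of ordinary irreducible characters in a $p$-block $B$ of a $p$-solvable group. The main result is that $k(B)\le\sum k(Q_\varphi)$, where $\varphi$ runs over the irreducible Brauer characters in $B$ and $Q_\varphi$ is a vertex of $\varphi$. Malle and Navarro conjectured this inequality with the defect group in place of each vertex. We show that their conjecture fails in solvable groups for every odd prime, and that for these primes our bound is asymptotically sharp. The proof compares the vertices in a group with those in a subgroup, and it also answers a question of Cossey and Lewis for Brauer characters.
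\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix a prime $p$ and a finite group $G$. As usual, $\IBr(G)$ is the set of irreducible $p$-Brauer characters of $G$, and $k(G)=|\Irr(G)|$. For a $p$-block $B$, we put $k(B)=|\Irr(B)|$ and $l(B)=|\IBr(B)|$. Each $\varphi\in\IBr(G)$ has a {\it vertex} $Q_\varphi$, namely a vertex of the simple module that affords it. When $G$ is $p$-solvable, $\varphi$ is induced from a Brauer character of $p'$-degree of a subgroup having $Q_\varphi$ as a Sylow $p$-subgroup (see \cite{IN}). Thus, if $\varphi$ has height $h(\varphi)$ in a block with defect group $D$, we may choose $Q_\varphi\le D$, and then $|D:Q_\varphi|=p^{h(\varphi)}$.

The vertex is known to limit the number of ordinary characters that lift $\varphi$. Cossey \cite{C} obtained the bound $|Q_\varphi:Q_\varphi'|$ in groups of odd order. For $p$-solvable groups with $p$ odd, the same bound was proved by Cossey and Lewis \cite{CL} when the vertex is abelian, and by Cossey, Lewis and Navarro \cite{CLN} when it is normal. These results allow $\varphi$ one lift for each linear character of its vertex. In general, however, many irreducible characters are not lifts. We show that there is room for all of them once the nonlinear characters of the vertices are counted too.

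\begin{thm}\label{A}
Let $B$ be a $p$-block of a $p$-solvable group $G$, with defect group $D$. Then
$$k(B)\ \le \sum_{\varphi\in\IBr(B)}k(Q_\varphi)\ \le\ k(D)\sum_{\varphi\in\IBr(B)}p^{h(\varphi)}\ \le\ |D:\bO_p(G)|\,l(B)\,k(D).$$
\end{thm}

In 2006, Malle and Navarro \cite{MN} conjectured that every block of a finite group satisfies
\begin{equation}\label{mn}
k(B)\le l(B)\,k(D).
\end{equation}
This is known when $D$ is normal. Malle \cite{M} supplied evidence from quasi-simple groups for $p\ge5$, and Brenner \cite{Br} from linear and unitary groups for $p\le3$. Theorem \ref{A} proves (\ref{mn}) for blocks of $p$-solvable groups whose irreducible Brauer characters all have height zero. In general it counts $\varphi$ with weight $p^{h(\varphi)}$, and our second result shows that these weights are needed.

\begin{thm}\label{B}
Let $p$ be odd, let $P$ be a nontrivial $p$-group, and let $\epsilon>0$. There is a solvable group $G$ with a single $p$-block $B$, whose defect group $D$ satisfies $D/\bO_p(G)\cong P$, such that
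$$k(B)>(1-\epsilon)\,|P|\,l(B)\,k(D).$$
\end{thm}

Hence (\ref{mn}) is false for every odd prime, and all three inequalities in Theorem \ref{A} are asymptotically sharp. Since Alperin's weight conjecture holds in solvable groups, the fusion system form of (\ref{mn}) in \cite[Conjecture 2.10(2)]{KLLS} is false as well. The examples come from $p$-groups with an automorphism of order $2$ that fixes almost all of their irreducible characters.

Theorem \ref{A} is deduced from the following comparison between a group and a subgroup. We write $\Omega^R$ for the set of fixed points of $R$ on a set $\Omega$.

\begin{thm}\label{C}
Let $G$ be $p$-solvable, let $K\le G$, and let $R$ be a $p$-subgroup of $K$. Then
$$\sum_{\mu\in\IBr(K)}|(K/Q_\mu)^R|\ \le\sum_{\varphi\in\IBr(G)}|(G/Q_\varphi)^R|.$$
Moreover, if $\varphi\in\IBr(G)$ has vertex $Q\le K$, then at most $|\bN_G(Q):\bN_K(Q)|$ members of $\IBr(K)$ have vertex $Q$ and induce $\varphi$.
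\end{thm}

The last assertion answers, for Brauer characters, the question raised at the end of \cite{CL}. Lewis \cite{L} had proved it for solvable groups when $|G|$ is odd or $p=2$. For a $p'$-group, the first assertion is the classical inequality $k(K)\le|G:K|\,k(G)$ (see \cite{G}). One proof of that inequality uses the standard fact that the branching matrix of $K$ in $G$ has norm $|G:K|^{1/2}$. We carry this estimate through a normal series, using Dade's theory of endo-permutation modules to cross the factors that are $p$-groups.

\section{Vertices}

Clifford theory leads to projective representations, so we use them from the start. Let $F$ be an algebraically closed field of characteristic $p$, and let $\alpha$ be a normalized factor set of a finite group $X$ with values in $F^\times$. An {\it $\alpha$-module} is a finite-dimensional module for the twisted group algebra $F_\alpha X$. We write $\IBr(X,\alpha)$ for the set of isomorphism classes of simple $\alpha$-modules, and $Q_S$ for a vertex of $S\in\IBr(X,\alpha)$. The same letter denotes a factor set, its restrictions and its inflations. On a $p$-subgroup $R$, the factor set $\alpha$ is the coboundary of a unique function, so every $\alpha$-module restricts canonically to an ordinary $FR$-module.

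The first lemma collects standard facts from Clifford theory (see \cite[Chapter 8]{N}). The statement on vertices in (b) holds because $\dim\theta$ is prime to $p$.

\begin{lemma}\label{clifford}
{\rm (a)} Let $U$ be a normal $p$-subgroup of $X$. Up to a coboundary, $\alpha$ is inflated from $X/U$, and inflation is then a bijection from $\IBr(X/U,\alpha)$ to $\IBr(X,\alpha)$. The vertices in $X$ are the full preimages of the vertices in $X/U$.

{\rm (b)} Let $N$ be a normal $p'$-subgroup of $X$, and let $\theta\in\IBr(N,\alpha)$ have stabilizer $X_\theta$. There is a factor set $\beta_\theta$ of $X_\theta/N$ such that $\theta$ extends to an $\alpha\beta_\theta^{-1}$-module of $X_\theta$, again called $\theta$. The map $W\mapsto\Ind_{X_\theta}^X(\theta\otimes W)$ is a bijection from $\IBr(X_\theta/N,\beta_\theta)$ to the set of members of $\IBr(X,\alpha)$ lying over $\theta$. A $p$-subgroup of $X_\theta$ whose image is a vertex of $W$ is a vertex of $\Ind_{X_\theta}^X(\theta\otimes W)$.
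\end{lemma}

In case (b) we put $S_\theta=\Hom_N(\theta,S)$. This inverts the bijection, and it is zero when $S$ does not lie over $\theta$.

Given a real function $c$ on $\IBr(X,\alpha)$ and a $p$-subgroup $R$ of $X$, define a seminorm by
$$\|c\|_R^2=\sum_{S\in\IBr(X,\alpha)}c(S)^2\,|(X/Q_S)^R|.$$
When $c$ is attached to a quotient of $X$, the subscript $R$ stands for the image of $R$. In the situation of Lemma \ref{clifford}(a), the value of $\|c\|_R$ is the same in $X$ and in $X/U$. In the situation of Lemma \ref{clifford}(b), we define $c_\theta$ on $\IBr(X_\theta/N,\beta_\theta)$ by $c_\theta(S_\theta)=c(S)$ for $S$ lying over $\theta$.

We will often use Glauberman's lemma \cite[(13.8), (13.9)]{I}. It says that if a $p$-group $R$ acts compatibly on a $p'$-group $N$ and on a transitive $N$-set, then the fixed points of $R$ form a single, nonempty $\bC_N(R)$-orbit.

\begin{lemma}\label{norm}
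If $N$ is a normal $p'$-subgroup of $X$, then
$$\|c\|_R^2=|\bC_N(R)|\sum_{\theta\in\IBr(N,\alpha)^R}\|c_\theta\|_R^2 .$$
\end{lemma}

\begin{proof}
By Lemma \ref{clifford}(b), the $X$-set $X/Q_S$ maps onto the orbit of modules $\theta$ lying under $S$. The fibre over $\theta$ is isomorphic to $X_\theta/Q$, where $Q$ is a $p$-subgroup whose image is a vertex of $S_\theta$. Points fixed by $R$ lie over $R$-invariant modules $\theta$. The fibres of $X_\theta/Q\to X_\theta/NQ$ are regular $N$-orbits, and each $R$-stable fibre contains exactly $|\bC_N(R)|$ fixed points by Glauberman's lemma.
\end{proof}

For an $\alpha$-module $E$ of a group $Y$ and a $p$-subgroup $R\le Y$, let $\kappa_R(E)$ be the number of indecomposable summands with vertex $R$ in a decomposition of $E_R$. This number is additive in $E$, and it is zero when $E_R$ is induced from a proper subgroup.

Call $E$ {\it admissible} if $\End_F(E)$ has a basis that is permuted by a Sylow $p$-subgroup of $Y$. Equivalently, $E_R$ is an endo-permutation module for every $p$-subgroup $R$. Duals, tensor products and direct summands of admissible modules are admissible.

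Suppose that $E$ is admissible. By a theorem of Dade (\cite{D}; see \cite[\S28]{T}), the Brauer quotient $\End_F(E)(R)$ is a full matrix algebra of degree $\kappa_R(E)$, which may be zero. Thus $\kappa_R(E)^2$ is the number of fixed points of $R$ in an $R$-stable basis of $\End_F(E)$. For admissible $E$ and $E'$, it follows that
$$\kappa_R(E\otimes E')=\kappa_R(E)\kappa_R(E'),\qquad \kappa_R(E^*)=\kappa_R(E),$$
that $\kappa_R(E)\le\kappa_{R_0}(E)$ for $R_0\le R$, and that $\kappa_R(E)>0$ when $p\nmid\dim E$.

The module $\theta$ of $X_\theta$ in Lemma \ref{clifford}(b) is admissible, because $\End_F(\theta)$ is a direct summand of the monomial module $F_\alpha N$. In particular, $\kappa_R(\theta)>0$ for every $p$-subgroup $R$ of $X_\theta$.

The next lemma is Dade's slash construction, in the form due to Puig \cite{P} (see also \cite{B}).

\begin{lemma}\label{slash}
Let $U$ be a normal $p$-subgroup of $Y$, and let $\alpha$ be inflated from $Y/U$. Let $E$ be an admissible $\alpha$-module with $\kappa_U(E)\ne0$. Then there is an admissible $\alpha$-module $E'$ of $Y/U$ such that $\kappa_{R/U}(E')=\kappa_R(E)$ for all $p$-subgroups $R\ge U$. If $E_U$ is a permutation module, we may take $E'$ to be the Brauer quotient $E(U)$.
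\end{lemma}

\begin{proof}
Put $A=\End_F(E)$ and write $A(U)=\End_F(E')$. Puig's theorem states that the Brauer map $(A^U)^\times\to A(U)^\times$ extends to a homomorphism $f$ on the normalizer in $A^\times$ of the image of $U$, in such a way that conjugation by $f(a)$ is the automorphism of $A(U)$ induced by $a$. Since $f$ fixes scalars, it makes $E'$ an $\alpha$-module of $Y$. The elements of $U$ act as scalars of $p$-power order, and hence trivially.

If $\mathcal B$ is a basis of $A$ permuted by a $p$-subgroup $R\ge U$, then $\mathcal B^U$ gives a basis of $A(U)$ permuted by $R/U$. This proves the first assertion. For the second, the natural map $A(U)\to\End_F(E(U))$ is an isomorphism when $E_U$ is a permutation module.
\end{proof}

\section{Links}

Restriction alone is not a suitable operation for an inductive proof, since Clifford theory turns it into a mixture of restriction, tensoring and induction. We therefore treat the three together.

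A {\it link} $\cL$ in a group $X$ consists of subgroups $X_1$ and $X_2$ of $X$ with factor sets $\alpha_1$ and $\alpha_2$, a subgroup $Y\le X_1\cap X_2$, and an admissible $\alpha_2\alpha_1^{-1}$-module $E$ of $Y$. It sends an $\alpha_1$-module $S$ of $X_1$ to the $\alpha_2$-module
$$\cL(S)=\Ind_Y^{X_2}(E\otimes S_Y).$$

Let $N$ be a normal $p'$-subgroup of $X$. We set $N_0=N\cap Y$, and $N_i=N\cap X_i$ for $i=1,2$. We also put
$$\cI=\IBr(N_1,\alpha_1),\qquad \cJ=\IBr(N_2,\alpha_2),\qquad n_i(R)=|\bC_{N_i}(R)|.$$
For $(\theta,\eta)\in\cI\times\cJ$, let $Y_{\theta\eta}$ be the stabilizer of the pair in $Y$, and define
$$E_{\theta\eta}=\Hom_{N_0}(\eta,E\otimes\theta).$$
The $Y_{\theta\eta}$-module $\eta^*\otimes E\otimes\theta$ is admissible and has factor set $\beta_\eta\beta_\theta^{-1}$. Its $N_0$-fixed points form the direct summand $E_{\theta\eta}$. Hence the groups $(X_1)_\theta/N_1$, $(X_2)_\eta/N_2$ and $Y_{\theta\eta}/N_0$, together with $E_{\theta\eta}$, form a link $\cL_{\theta\eta}$ in $X/N$.

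Let $S$ be simple. Decompose $S$ into homogeneous components for $N_1$, and then decompose the induced modules into homogeneous components for $N_2$. By Frobenius reciprocity,
\begin{equation}\label{split}
\cL(S)\cong\bigoplus_{(\theta,\eta)}\Ind_{(X_2)_\eta}^{X_2}\bigl(\eta\otimes\cL_{\theta\eta}(S_\theta)\bigr),
\end{equation}
where $(\theta,\eta)$ runs over representatives of the $Y$-orbits on $\cI\times\cJ$.

Our first lemma is the estimate for a branching matrix mentioned in the introduction, localized at a $p$-subgroup.

\begin{lemma}\label{branch}
In this situation, let $R$ be a $p$-subgroup of $Y$. Put $b_{\theta\eta}=\kappa_R(E_{\theta\eta})$ for $\theta\in\cI^R$ and $\eta\in\cJ^R$.

{\rm (a)} If $\kappa_R(E)\ne0$, then for each $\eta\in\cJ^R$ there is $\theta\in\cI^R$ with $b_{\theta\eta}\ne0$.

{\rm (b)} For all real numbers $t_\theta$,
$$\sum_{\eta\in\cJ^R}\Bigl(\sum_{\theta\in\cI^R}b_{\theta\eta}t_\theta\Bigr)^2\le\frac{n_1(R)\,n_2(R)}{n_0(R)^2}\,\kappa_R(E)^2\sum_{\theta\in\cI^R}t_\theta^2 .$$
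\end{lemma}

\begin{proof}
Write $\kappa=\kappa_R$ and $n_i=n_i(R)$. The factor sets $\beta_\theta$ and $\beta_\eta$ are coboundaries on $p$-groups. So we may regard $\theta\in\cI^R$ as an $\alpha_1$-module of $N_1R$, and $\eta\in\cJ^R$ as an $\alpha_2$-module of $N_2R$.

Fix $\theta$, and let $V=\Ind_{N_0R}^{N_2R}(E\otimes\theta)$. We compute $\kappa(V)$ in two ways. By Glauberman's lemma, $R$ fixes $n_2/n_0$ cosets of $N_0R$ in $N_2R$, and these have representatives centralizing $R$. Mackey's formula then gives $\kappa(V)=(n_2/n_0)\kappa(E)\kappa(\theta)$. On the other hand, $R$ permutes the homogeneous components of $V_{N_2}$. Only the invariant components contribute to $\kappa(V)$, and these are the modules $\eta\otimes E_{\theta\eta}$ with $\eta\in\cJ^R$. This proves the first of the identities
$$\sum_\eta b_{\theta\eta}\,\kappa(\eta)=\frac{n_2}{n_0}\,\kappa(E)\kappa(\theta),\qquad
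\sum_\theta b_{\theta\eta}\,\kappa(\theta)=\frac{n_1}{n_0}\,\kappa(E)\kappa(\eta).$$
The second follows by exchanging $X_1$ with $X_2$ and $E$ with $E^*$, which replaces $E_{\theta\eta}$ by its dual.

All the numbers $\kappa(\theta)$ and $\kappa(\eta)$ are positive, so the second identity gives (a). Combined with the Cauchy--Schwarz inequality, it also gives
$$\Bigl(\sum_\theta b_{\theta\eta}t_\theta\Bigr)^2\le\frac{n_1}{n_0}\,\kappa(E)\kappa(\eta)\sum_\theta\frac{b_{\theta\eta}\,t_\theta^2}{\kappa(\theta)} .$$
Summing over $\eta$ and using the first identity, we obtain (b).
\end{proof}

The following result is the heart of the paper. For a $p$-subgroup $R$ of $X_2$, let $\cT(R)$ be a set of representatives of the cosets $xY$ in $X_2$ that are fixed by $R$, that is, those with $R^x\le Y$.

\begin{theorem}\label{link}
Let $\cL$ be a link in a $p$-solvable group $X$. There is a matrix $\Lambda$ of nonnegative integers, with rows indexed by $T\in\IBr(X_2,\alpha_2)$ and columns by $S\in\IBr(X_1,\alpha_1)$, that has the following properties.

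{\rm (a)} If $T$ has a vertex $Q\le Y$ with $\kappa_Q(E)\ne0$, then row $T$ is nonzero.

{\rm (b)} If $T$ is a direct summand of $\cL(S)$, then $\Lambda_{T,S}\ne0$.

{\rm (c)} For every $p$-subgroup $R$ of $X_2$ and every real function $c$ on $\IBr(X_1,\alpha_1)$,
$$\|\Lambda c\|_R\le\sum_{x\in\cT(R)}\kappa_{R^x}(E)\,\|c\|_{R^x}.$$
\end{theorem}

\begin{proof}
We use induction on $|X|$. If $X=1$, take $\Lambda=(\dim E)$. Otherwise $X$ has a nontrivial normal subgroup that is a $p$-group or a $p'$-group.

\medskip
{\it Case 1: $X$ has a normal $p$-subgroup $U\ne1$.} Put $U_i=U\cap X_i$. After rescaling, we may assume that $\alpha_i$ is inflated from $X_i/U_i$.

Suppose that the hypothesis of (a) holds for some $T$. Since $Q\ge U_2$, we get $U_2\le Y$ and $\kappa_{U_2}(E)\ne0$.

Suppose instead that the hypothesis of (b) holds for some $T$ and $S$. As $U_2$ acts trivially on $T$, the trivial module is a summand of $\cL(S)_{U_2}$. Mackey's formula shows that $U_2\le Y$ and that $(E\otimes S)_{U_2}$ has a trivial summand. Now $U_2\le U_1$ acts trivially on $S$, so $E_{U_2}$ has a trivial summand. Thus $\kappa_{U_2}(E)\neq0$ once more. In this event $E_{U_2}$ is a summand of $(E^*\otimes E)_{U_2}$, and so it is a permutation module.

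Consequently, we may take $\Lambda=0$ unless $U_2\le Y$ and $\kappa_{U_2}(E)\ne0$. Assume both conditions, so that $U\cap Y=U_2$. Choose $E'$ as in Lemma \ref{slash}, with $E'=E(U_2)$ if $E_{U_2}$ is a permutation module. Then $X_1/U_1$, $X_2/U_2$, $Y/U_2$ and $E'$ form a link $\cL'$ in $X/U$. Let $\Lambda$ be its matrix, with rows and columns identified by Lemma \ref{clifford}(a).

Property (a) holds because $\kappa_{Q/U_2}(E')=\kappa_Q(E)$. For (b), we take Brauer quotients at $U_2$ and find that $T=T(U_2)$ is a summand of $\cL(S)(U_2)\cong\cL'(S)$. Finally, neither the seminorms nor the set of fixed cosets changes on passing to the quotient, and
$$\kappa_{R^xU_2/U_2}(E')=\kappa_{R^xU_2}(E)\le\kappa_{R^x}(E).$$
This gives (c).

\medskip
{\it Case 2: $X$ has a normal $p'$-subgroup $N\ne1$.} We use the notation introduced before Lemma \ref{branch}. Choose a representative $(\theta,\eta)$ of each $Y$-orbit on $\cI\times\cJ$, and let $\Lambda_{\theta\eta}$ be a matrix for $\cL_{\theta\eta}$. By Lemma \ref{clifford}(b), and by adding zero rows and columns, we regard it as a matrix of the size required for $\cL$. Let $\Lambda$ be the sum of these matrices.

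Let $T$ and $Q$ be as in (a). There is $\eta\in\cJ^Q$ such that the image of $Q$ is a vertex of $T_\eta$. Lemma \ref{branch}(a) provides $\theta\in\cI^Q$ with $\kappa_Q(E_{\theta\eta})\ne0$. After conjugating by an element of $Y$, we may assume that $(\theta,\eta)$ is one of the representatives. Then row $T$ of $\Lambda_{\theta\eta}$ is nonzero, and (a) follows.

If $T$ is a summand of $\cL(S)$, then it is a summand of one of the terms in (\ref{split}). For that term, $T_\eta$ is a summand of $\cL_{\theta\eta}(S_\theta)$. This proves (b).

To prove (c), fix $\zeta\in\cJ^R$ and a representative $(\theta,\eta)$. The function $(\Lambda_{\theta\eta}c)_\zeta$ is zero unless $\zeta^g=\eta$ for some $g\in X_2$. If such an element exists, apply (c) for $\cL_{\theta\eta}$ to the image of $R^g$. This bounds $\|(\Lambda_{\theta\eta}c)_\zeta\|_R$ by a sum over the $R$-fixed cosets $xN_2Y_{\theta\eta}$ in $X_2$ with $\zeta^x=\eta$. By Glauberman's lemma, we may choose $x$ so that $R^x\le Y_{\theta\eta}$, and then $xN_2Y_{\theta\eta}$ contains exactly $n_2(R^x)/n_0(R^x)$ cosets of $Y_{\theta\eta}$ fixed by $R$. Therefore
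$$\|(\Lambda_{\theta\eta}c)_\zeta\|_R\le\sum_{xY_{\theta\eta}}\frac{n_0(R^x)}{n_2(R^x)}\,\kappa_{R^x}(E_{\theta\eta})\,\|c_\theta\|_{R^x},$$
where the sum is over the cosets with $R^x\le Y_{\theta\eta}$ and $\zeta^x=\eta$.

The summand does not change when $(x,\theta,\eta)$ is replaced by $(xy,\theta^y,\eta^y)$ with $y\in Y$. Adding over all the representatives, we get
$$\|(\Lambda c)_\zeta\|_R\le\sum_{x\in\cT(R)}\frac{n_0(R^x)}{n_2(R^x)}\sum_{\theta\in\cI^{R^x}}\kappa_{R^x}(E_{\theta,\zeta^x})\,\|c_\theta\|_{R^x}.$$
As $\zeta$ runs over $\cJ^R$, the module $\zeta^x$ runs over $\cJ^{R^x}$. Also $n_2(R^x)=n_2(R)$. The triangle inequality for vectors indexed by $\zeta$, followed by Lemma \ref{branch}(b), now gives
$$\Bigl(n_2(R)\sum_{\zeta\in\cJ^R}\|(\Lambda c)_\zeta\|_R^2\Bigr)^{1/2}\le\sum_{x\in\cT(R)}\kappa_{R^x}(E)\Bigl(n_1(R^x)\sum_{\theta\in\cI^{R^x}}\|c_\theta\|_{R^x}^2\Bigr)^{1/2}.$$
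By Lemma \ref{norm}, this is (c).
\end{proof}

Fix a factor set $\alpha$ of $X$. For $K\le X$, let $\cV(K)$ be the disjoint union of the $K$-sets $K/Q_T$ with $T\in\IBr(K,\alpha)$. It has $|\IBr(K,\alpha)|$ orbits, and all its point stabilizers are $p$-groups.

\begin{corollary}\label{marks}
Let $X$ be $p$-solvable, let $K\le X$, and let $R$ be a $p$-subgroup of $K$. Then $|\cV(K)^R|\le|\cV(X)^R|$. Furthermore, for each $S\in\IBr(X,\alpha)$,
$$\sum_T|(K/Q_T)^R|\le|(X/Q_S)^R|,$$
where $T$ runs over the members of $\IBr(K,\alpha)$ that are direct summands of $S_K$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{link} with $X_1=X$, $X_2=Y=K$ and $E=F$. Then $\cL$ is restriction, every row of $\Lambda$ is nonzero, and $\|\Lambda c\|_R\le\|c\|_R$. If $c$ is the constant function $1$, then $\Lambda c\ge1$ everywhere, and the first inequality follows. For the second, let $c$ be the characteristic function of $\{S\}$ and use property (b).
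\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $\alpha=1$ in Corollary \ref{marks}. This gives the first assertion. If a simple module of $K$ induces $S$, then it is a direct summand of $S_K$. So the second assertion follows on taking $R=Q$, since $|(K/Q)^Q|=|\bN_K(Q):Q|$ and $|(G/Q)^Q|=|\bN_G(Q):Q|$.
\end{proof}

\section{Counting characters}

We first count the characters lying over a character of a central $p'$-subgroup.

\begin{theorem}\label{central}
Let $Z$ be a central $p'$-subgroup of a $p$-solvable group $G$, and let $\lambda\in\Irr(Z)$. Then
$$|\Irr(G\mid\lambda)|\le\sum_{\varphi\in\IBr(G\mid\lambda)}k(Q_\varphi).$$
\end{theorem}

\begin{proof}
The set $\Irr(G\mid\lambda)$ is a basis of the space of class functions $f$ satisfying $f(zg)=\lambda(z)f(g)$ for $z\in Z$. Splitting these functions according to the $p$-part of $g$, we obtain Brauer's formula
$$|\Irr(G\mid\lambda)|=\sum_u|\IBr(\bC_G(u)\mid\lambda)|,$$
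where $u$ runs over representatives of the classes of $p$-elements of $G$.

Put $X=G/Z$, and let $\alpha$ be the factor set of $X$ determined by $\lambda$. For $Z\le K\le G$, we identify $\IBr(K\mid\lambda)$ with $\IBr(K/Z,\alpha)$; corresponding vertices are isomorphic. Since $Z$ is a central $p'$-group, we may also identify the classes of $p$-elements in $G$ and in $X$, and then $\bC_G(u)/Z=\bC_X(u)$.

Fix $u$ and put $C=\bC_X(u)$. As $\langle u\rangle$ is a normal $p$-subgroup of $C$, it acts trivially on $\cV(C)$. Only $p$-elements have fixed points on $\cV(C)$. By the orbit-counting lemma and Corollary \ref{marks},
$$|\IBr(C,\alpha)|=\frac1{|C|}\sum_v|\cV(C)^{\langle u,v\rangle}|\le\frac1{|C|}\sum_v|\cV(X)^{\langle u,v\rangle}|,$$
where $v$ runs over the $p$-elements of $C$. Summing over the representatives $u$ gives
$$|\Irr(G\mid\lambda)|\le\frac1{|X|}\sum_{(u,v)}|\cV(X)^{\langle u,v\rangle}|,$$
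where the sum is over all commuting pairs of $p$-elements of $X$. A $p$-subgroup $Q$ contains exactly $|Q|\,k(Q)$ commuting pairs. Hence an orbit $X/Q$ of $\cV(X)$ contributes $|X:Q|\,|Q|\,k(Q)/|X|=k(Q)$ to the right side.
\end{proof}

The main theorem now follows from Fong's reductions.

\begin{proof}[Proof of Theorem \ref{A}]
We prove the first inequality by induction on $|G|$. Let $N=\bO_{p'}(G)$, and let $\theta\in\Irr(N)$ be covered by $B$. Suppose that $G_\theta<G$. Induction of characters gives bijections from the ordinary and Brauer irreducible characters of the Fong--Reynolds correspondent of $B$ to those of $B$ \cite[Theorem 9.14]{N}. It preserves vertices, so we are done in this case.

If $\theta$ is $G$-invariant, then $\Irr(B)=\Irr(G\mid\theta)$ and $\IBr(B)=\IBr(G\mid\theta)$ by \cite[Theorem 10.20]{N}. Fong's second reduction replaces $(G,N,\theta)$ by a triple $(G^*,Z,\lambda)$, where $Z$ is a central $p'$-subgroup and $G^*/Z\cong G/N$. It gives bijections on both sets of characters, and by Lemma \ref{clifford}(b) it preserves the isomorphism types of the vertices. Theorem \ref{central} now applies.

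Finally, we may choose the vertices so that $\bO_p(G)\le Q_\varphi\le D$. Then $k(Q_\varphi)\le|D:Q_\varphi|\,k(D)$ and $|D:Q_\varphi|=p^{h(\varphi)}\le|D:\bO_p(G)|$. These give the other two inequalities.
\end{proof}

\section{Examples}

In this section $p$ is odd. We begin with a $p$-group on which an involution moves very few characters.

\begin{lemma}\label{involution}
For every power $s>1$ of $p$, there is a group $U$ of order $s^9$ with
$$k(U)=s^5+s^4+s^3-s^2-s$$
that has an automorphism $\sigma$ of order $2$ fixing exactly $s^5$ irreducible characters.
\end{lemma}

\begin{proof}
Let $L$ be the field of order $q=s^2$, and let $\omega:L\times L\to\mathbb F_s$ be a nondegenerate alternating $\mathbb F_s$-bilinear form. Let $H=L\times\mathbb F_s$, with multiplication
$$(v,t)(w,t')=(v+w,\ t+t'+\omega(v,w)).$$
The center of $H$ is $Z=0\times\mathbb F_s$, and the noncentral classes are the nontrivial cosets of $Z$. Thus $k(H)=q+s-1$.

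Let $(v,t)\in H$ act on the additive group $A=L^3$ by
$$(a,b,c)\mapsto(a,\ b+va,\ c+vb+v^2a/2),$$
and put $U=A\rtimes H$. The maps $(a,b,c)\mapsto(a,-b,c)$ on $A$ and $(v,t)\mapsto(-v,t)$ on $H$ define an automorphism $\sigma$ of $U$ of order $2$. Its fixed subgroup is $\{(a,0,c)\}\times Z$, which is abelian of order $s^5$. By the Glauberman correspondence \cite[Theorem 13.1]{I}, $\sigma$ fixes exactly $s^5$ irreducible characters of $U$.

Fix a nontrivial additive character $\psi$ of $L$. The characters of $A$ are the functions $\psi(xa+yb+zc)$ with $(x,y,z)\in L^3$. Composition with the action of $(v,t)$ sends $(x,y,z)$ to
$$(x+vy+v^2z/2,\ y+vz,\ z).$$
The $q$ characters with $y=z=0$ are $H$-invariant. All the others have stabilizer $Z$ in $H$, and they form $q^2-1$ orbits. Since $A$ is abelian and $U$ splits over $A$, we conclude that $k(U)=q\,k(H)+(q^2-1)s$, as required.
\end{proof}

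It is essential here that $H$ is nonabelian. With $L$ in place of $H$, the group has $2q^2-1$ irreducible characters, and only $q^2$ of them are fixed.

\begin{proof}[Proof of Theorem \ref{B}]
Take $U$ and $\sigma$ from Lemma \ref{involution}, and let $W=U\rtimes\langle\sigma\rangle$. Then
$$k(W)=2s^5+\tfrac12\bigl(k(U)-s^5\bigr),$$
so $k(W)/k(U)\to2$ as $s\to\infty$. Let $P$ act on a set $\Delta$ consisting of $m$ regular orbits, and put $n=|\Delta|=m|P|$. Define
$$G=W\wr_\Delta P,\qquad D=U\wr_\Delta P .$$
The group $G$ is solvable, and $D$ is a Sylow $p$-subgroup. Since $G/U^n\cong C_2\wr_\Delta P$, we have $\bO_p(G)=U^n$. Also $\bO_{p'}(G)\le\bO_{p'}(W)^n=1$. By Fong's theorem, $G$ has a single $p$-block $B$, and $D$ is its defect group.

The irreducible Brauer characters of $G$ correspond to the $P$-orbits on $\Irr(W^n/U^n)$, and hence to the $P$-orbits on the subsets of $\Delta$. A nonidentity element of $P$ has at most $n/2$ cycles on $\Delta$. Therefore
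$$l(B)\le 2^n/|P|+2^{n/2}.$$
Fix $m$ so large that $2^n>(1-\epsilon)\,|P|\,l(B)$. Note that $l(B)$ does not depend on $s$.

Counting the $P$-orbits on $\Irr(W^n)$ gives $k(G)\ge k(W)^n/|P|$. Next consider $\Irr(U^n)$. Each regular $P$-orbit lies under one irreducible character of $D$. At most $|P|\,k(U)^{n-1}$ characters belong to other orbits, and each of these lies under at most $|P|$ irreducible characters of $D$. Thus
$$k(D)\le k(U)^n/|P|+|P|^2k(U)^{n-1}.$$
It follows that $\liminf_{s\to\infty}k(G)/k(D)\ge2^n$, and every sufficiently large $s$ gives the desired group.
\end{proof}

For a concrete example, take $p=3$, $s=9$ and $G=W\wr C_3$, a group of order $2^3\cdot3^{55}$. Here $k(U)=66249$ and $k(W)=121698$. Since $k(Y\wr C_3)=(k(Y)^3+8k(Y))/3$ for every group $Y$, we get $k(B)/k(D)>6$, whereas $l(B)=4$. Direct powers of any counterexample show that $k(B)/(l(B)k(D))$ can grow like a fixed positive power of $|D|$.

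We close with a question. The inequality $k(B)\le\sum k(Q_\varphi)$ makes sense for every block of every finite group. Our argument uses $p$-solvability in two places: in Fong's reductions, and in Theorem \ref{link}, where it supplies a normal $p$-subgroup or $p'$-subgroup at each step. We do not know whether the inequality holds without this hypothesis. In view of Theorem \ref{B}, it seems the natural statement to test in place of (\ref{mn}).

\begin{thebibliography}{99}

\bibitem{B} E. Biland, Brauer-friendly modules and slash functors, J. Pure Appl. Algebra 218 (2014) 2319--2336.

\bibitem{Br} S. Brenner, On the Malle--Navarro conjecture for 2- and 3-blocks of general linear and unitary groups, arXiv:1912.09714.

\bibitem{C} J. P. Cossey, Bounds on the number of lifts of a Brauer character in a $p$-solvable group, J. Algebra 312 (2007) 699--708.

\bibitem{CL} J. P. Cossey, M. L. Lewis, Counting lifts of Brauer characters, arXiv:1007.3011.

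\bibitem{CLN} J. P. Cossey, M. L. Lewis, G. Navarro, The number of lifts of a Brauer character with a normal vertex, J. Algebra 328 (2011) 484--487.

\bibitem{D} E. C. Dade, Endo-permutation modules over $p$-groups, I, Ann. of Math. 107 (1978) 459--494.

\bibitem{G} P. X. Gallagher, The number of conjugacy classes in a finite group, Math. Z. 118 (1970) 175--179.

\bibitem{I} I. M. Isaacs, Character Theory of Finite Groups, Academic Press, New York, 1976.

\bibitem{IN} I. M. Isaacs, G. Navarro, Weights and vertices for characters of $\pi$-separable groups, J. Algebra 177 (1995) 339--366.

\bibitem{KLLS} R. Kessar, M. Linckelmann, J. Lynd, J. Semeraro, Weight conjectures for fusion systems, arXiv:1810.01453.

\bibitem{L} M. L. Lewis, Inducing $\pi$-partial characters with a given vertex, arXiv:1008.1633.

\bibitem{M} G. Malle, On the number of characters in blocks of quasi-simple groups, arXiv:1804.00715.

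\bibitem{MN} G. Malle, G. Navarro, Inequalities for some blocks of finite groups, Arch. Math. 87 (2006) 390--399.

\bibitem{N} G. Navarro, Characters and Blocks of Finite Groups, Cambridge University Press, Cambridge, 1998.

\bibitem{P} L. Puig, Local extensions in endo-permutation modules split: a proof of Dade's theorem, in: S\'eminaire sur les groupes finis III, Publ. Math. Univ. Paris VII 25 (1986) 199--205.

\bibitem{T} J. Th\'evenaz, $G$-Algebras and Modular Representation Theory, Oxford University Press, Oxford, 1995.

\end{thebibliography}

\end{document}
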